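\documentclass[aps,prd,twocolumn,amssymb,amsmath,nofootinbib]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Freeze-out and cavitation in quantum droplet formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose mixture ramped at a rate $v$ through its instability point breaks up
into quantum droplets, and a freeze-out argument has suggested a length scale
$\propto v^{-1/3}$. The onset of break-up is solved here for the nonlinear
Gross-Pitaevskii equation with weak vacuum noise. The freeze-out wavelength is
proved to be $2\pi(\sqrt3/2vL)^{1/4}$, where $L$ is a logarithm of the noise
strength, in one, two and three dimensions and for a general equation of state.
For slow ramps, the pattern then fails through the collapse of a rare density
trough, at a sharp time fixed by a universal constant. In two dimensions this
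collapse overruns arbitrarily many neighbouring wavelengths before they can
become nonlinear by themselves.
\end{abstract}

\maketitle

\noindent{\it Introduction}: Vacuum fluctuations can halt the collapse of an
attractive Bose mixture and leave a self-bound liquid \cite{Petrov,PA}.
Experiments have now produced several droplets from a single cloud
\cite{Cavicchioli}, and droplets in two dimensions \cite{Zhang}. It is therefore
natural to ask how a large uniform sample breaks up.

Moss \cite{Moss} considered a ramp of the interactions at a rate $v$ and zero
temperature. He estimated the wavelength at freeze-out, when the instability
becomes nonlinear, and identified it with the droplet separation. This gave
$r_s\propto v^{-1/3}$, which he conjectured to hold for any form of the quantum
corrections and in any dimension. The droplet radii at the end of his
two-dimensional simulations had exponents between $0.327$ and $0.375$.

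This paper replaces the estimate with three theorems about the same nonlinear
equation. The first shows that the freeze-out wavelength is universal, but that
its exponent is $1/4$. The second follows slow ramps through the nonlinear stage
to the collapse of a density trough. The third shows that, in two dimensions,
the cells of the pattern then cease to evolve independently, which removes the
basis for counting one droplet per wavelength. The theorems concern the
truncated Wigner model at weak noise. They do not determine the radii that
remain after droplets have merged.

The exponent $1/4$ is the Kibble-Zurek value \cite{Kibble,Zurek} for a quadratic
critical dispersion relation. It is known from phase separation in repulsive
mixtures \cite{Jiang} and from shaken lattices \cite{Clark}. Logarithmic delays
due to weak noise are also known \cite{Chesler}, and freeze-out governed by a
spinodal has been seen in simulations of dipolar gases \cite{Wong}. The new
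feature here is control of the nonlinear evolution, in a volume large enough for
rare fluctuations to decide the outcome.

\noindent{\it Droplet formation}: A balanced mixture in $D\le3$ dimensions is
described by one field $\psi$, with density $n=|\psi|^2$ and energy density
$V(n)$. The mean-field coupling is ramped so that $V''(\bar n)=-gvt$ at the mean
density $\bar n$. We measure density in units of $\bar n$, time in
$\hbar/g\bar n$ and length in $\xi=\hbar/\sqrt{mg\bar n}$. The Gross-Pitaevskii
equation (GPE) is then
\begin{equation}
i\dot\psi=-\tfrac12\nabla^2\psi+[f(n)-\delta\,(n-1)]\psi,\qquad\delta=vt,
\label{gpe}
\end{equation}
with $f(1)=f'(1)=0$. We assume that $f$ is analytic near $n=1$ and that
$\lambda=f''(1)>0$. This covers the droplet equations of state in all three
dimensions \cite{Petrov,PA}. The planar model of Ref.~\cite{Moss} is
\begin{equation}
f(n)=n\ln n-n+1,\qquad\lambda=1.\label{log}
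\end{equation}

The system is a periodic box of side $\Lambda$. It starts at $t=-\delta_0/v$,
for a fixed $\delta_0>0$, with $\psi=1+a+ib$. The real fields $a$ and $b$ have
independent Gaussian Fourier modes with the Bogoliubov vacuum variances
\begin{equation}
\langle|a_k|^2\rangle=\frac{\epsilon K}{4\Lambda^D\Omega},\qquad
\langle|b_k|^2\rangle=\frac{\epsilon\Omega}{4\Lambda^DK},\label{vac}
\end{equation}
for $0<k\le k_{\rm max}$. Here $K=k^2/2$, $\Omega^2=K(K+2\delta_0)$, and
$\epsilon=1/\bar n\xi^D$ is the noise strength.

Small perturbations obey
\begin{equation}
\ddot a_k=K(2vt-K)a_k.\label{mode}
\end{equation}
At fixed small $k$, the time scale is $(vk^2)^{-1/3}$. The estimate in
Ref.~\cite{Moss} keeps the factor $v^{-1/3}$ and treats the rest as constant.
However, the growing modes have $k^2\sim vt$, and inserting this gives
$t\sim v^{-1/2}$ and $k\sim v^{1/4}$.

To make this precise, define
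\begin{equation}
L=\ln(v^{1-D/4}/\epsilon).
\end{equation}
The {\em weak noise limit} means $v\to0$ with
\begin{equation}
\Lambda=v^{-\alpha},\qquad\epsilon\le v^\beta,\qquad vL\hbox{ bounded}.
\end{equation}
Here $\alpha>1/2$ is any fixed number, and $\beta$ is a sufficiently large
constant depending on $\alpha$. At a given small $\epsilon$, this allows rates
from $\epsilon^{1/\beta}$ up to order $1/\ln(1/\epsilon)$. The cutoff
$k_{\rm max}$ is fixed and exceeds $2k_*$, with $k_*$ defined below.

In the linear theory, the most amplified mode at time $t$ has $k^2=\delta$ and
has grown by $\Phi=\sqrt3\,vt^2/4$ e-folds. The density variance is asymptotic
to
\begin{equation}
\sigma^2(t)=\frac{\epsilon\,|S^{D-1}|}{(2\pi)^D}\,\delta^{D/2}
\left(\frac{\pi}{8\Phi}\right)^{1/2}e^{2\Phi},\label{sigma}
\end{equation}
where $|S^{D-1}|=2,2\pi,4\pi$. The largest fluctuation in the box is of order
$H\sigma$, where
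\begin{equation}
H=\sqrt{2\ln M},\qquad M=(\Lambda v^{1/4})^D.
\end{equation}
The quadratic term in Eq.~(\ref{gpe}) competes with the linear one when
$|n-1|\sim\delta$. We therefore define $t_*$ as the root with $\Phi>1$ of
\begin{equation}
2\lambda H\sigma(t_*)=vt_*.\label{tstar}
\end{equation}
A star denotes the value at $t_*$, and $k_*=\sqrt{\delta_*}$. Taking logarithms
gives $2\Phi_*=L+O(\ln L)$.

\begin{theorem}[Freeze-out]
Fix a small $\theta>0$, and let $t_f$ be the first time at which
$\max_x|n-1|=\theta\max(vt,v^{1/2})$. In the weak noise limit, with probability
tending to one, $t_f=t_*+O(1/\delta_*)$. At that time, all but a fraction
$O(\theta)$ of the power spectrum of $n-1$ lies in the shell
$|k/k_*-1|\le L^{-1/3}$. Up to relative errors $O(\ln L/L)$,
\begin{equation}
t_f=\left(\frac{2L}{\sqrt3\,v}\right)^{1/2},\qquad
k_*=\left(\frac{2vL}{\sqrt3}\right)^{1/4}.\label{law}
\end{equation}
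\end{theorem}

The proofs of all three theorems are in the Supplementary Material. Note that
the equation of state has dropped out of Eq.~(\ref{law}), and the dimension
enters only through $L$.

\noindent{\it Collapse}: Call the ramp {\em slow} if, in addition,
$\ln L/\ln(1/v)\to0$. This holds, for example, when $\epsilon$ is a fixed power
of $v$, and it implies $\delta_*\to0$. Introduce the scaled position, time and
density deficit
\begin{equation}
y=k_*x,\quad s=\frac{\sqrt3}{2}\delta_*(t-t_*),\quad
u=\frac{2\lambda}{\delta_*}(1-n).
\end{equation}
The GPE reduces to a Boussinesq equation with no parameters,
\begin{equation}
3u_{ss}+\nabla^2(4u+\nabla^2u+u^2)=0.\label{bous}
\end{equation}
Equations of this type are known to collapse for suitable data \cite{KL}. The
solutions needed here are the ones that grow out of the noise. They are power
series in $z=e^s$,
\begin{equation}
u=\sum_{m\ge1}u_mz^m,\qquad
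u_1=\int\varphi(\omega)e^{i\omega\cdot y}d\omega,\label{series}
\end{equation}
where $d\omega$ is the normalised measure on the unit sphere,
$\varphi(-\omega)=\bar\varphi(\omega)$ and
$\|\varphi\|^2=\int|\varphi|^2d\omega\le1$. Every such $\varphi$ of unit norm
is approximated somewhere in the box.

Writing $u_m=\int e^{iq\cdot y}\hat u_m(dq)$ turns Eq.~(\ref{bous}) into
\begin{equation}
\hat u_m=G_m\sum_{j=1}^{m-1}\hat u_j*\hat u_{m-j},\quad
G_m=\frac{q^2}{3m^2-4q^2+q^4}.\label{rec}
\end{equation}
The key observation is that $G_m\ge0$ for every $m\ge2$. If $\varphi\ge0$, all
the harmonics add in phase at $y=0$ and deepen a trough there. Any other profile
is bounded, term by term, by the trough generated from $|\varphi|$. Define
\begin{equation}
U(z)=\sup_{\varphi\ge0,\ \|\varphi\|\le1}\ \sum_{m\ge1}u_m(0)z^m,
\end{equation}
and let $z_D$ be the infimum of the radii of convergence of these series. Both
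depend only on $D$.

\begin{theorem}[Collapse]
Let $\kappa=4(\sqrt3-1)$. Then $\kappa\le z_D\le256$, and for $0<z<z_D$,
\begin{equation}
\frac{\kappa z}{z_D-z}\le U(z)<\infty.\label{rate}
\end{equation}
For a slow ramp in the weak noise limit, at any fixed $s<\ln z_D$, the solution
of the GPE satisfies
\begin{equation}
\max_xu\to U(e^s),\quad\max_x|u|\to U(e^s),\quad u_{\rm rms}\to0
\end{equation}
in probability.
\end{theorem}

The scaled depth of the deepest trough thus diverges at a sharp time
$s_c=\ln z_D$. No crest outgrows it, and most of the fluid is still in the
linear regime. The physical reason is that a lower density is more unstable when
$\lambda>0$. Break-up begins as cavitation, although the theorem follows the
trough only to an arbitrarily large multiple of $\delta_*$, and not down to zero
density. For the planar model, Eqs.~(\ref{sigma}) and (\ref{tstar}) give the
collapse time
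\begin{equation}
\frac{\sqrt3}{2}vt_c^2=L+\ln\left[\left(\frac{\pi}{2\sqrt3}\right)^{1/2}
\frac{z_2^2L}{\ln M}\right]+o(1).
\end{equation}

In one dimension the series can be summed. With Hirota's substitution
$u=6(\ln T)_{yy}$ \cite{Hirota}, Eq.~(\ref{bous}) holds if
\begin{multline}
3(TT_{ss}-T_s^2)+4(TT_{yy}-T_y^2)\\
+TT_{yyyy}-4T_yT_{yyy}+3T_{yy}^2=0.
\end{multline}
This is satisfied by $T=1-(z/6)\cos y$, so that
\begin{equation}
u=\frac{6z\,(6\cos y-z)}{(6-z\cos y)^2},\quad
U(z)=\frac{6z}{6-z},\quad z_1=6.
\end{equation}

In two dimensions it is possible to go past the collapse time. The instability
point is the global minimum of the pressure. For the model (\ref{log}), the
pressure measured from this minimum is
\begin{equation}
p(n)=\tfrac12n^2\ln n-\tfrac14(n^2-1)\ge\tfrac14(n-1)^2,\label{p}
\end{equation}
since the difference between the two sides is $nf(n)/2\ge0$. The quantity
$\Pi=|\nabla\psi|^2+p(n)$ measures the stress in the fluid.

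\begin{theorem}[Spreading]
Take $D=2$, the model (\ref{log}), and a slow ramp in the weak noise limit.
There is a random point $x_c$, the centre of a collapsing trough, such that for
every fixed $R\ge1$ and $\eta>0$,
\begin{equation}
\int_{t_*}^{t_c+\eta/\delta_*}\!dt\int_{R<k_*|x-x_c|<2R}\Pi\,d^2x\to\infty
\label{impulse}
\end{equation}
in probability.
\end{theorem}

For the linearised solution this integral stays bounded. Moreover, $u_1\to0$ as
$|y|\to\infty$, so the fluctuations in a distant annulus would need many more
e-folds to become nonlinear unaided. The stress from the collapse arrives first,
within an arbitrarily small fraction of one e-fold.

\noindent{\it Experimental realisation}: In physical units, the freeze-out
wavelength is
\begin{equation}
\frac{2\pi}{k_*}=2\pi\left(\frac{\sqrt3\,\hbar^3}
{2m^2\bar n\,|dg'/dt|\,L}\right)^{1/4},
\end{equation}
where $g'$ is the mean-field coupling. The potassium-39 parameters in
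Ref.~\cite{Moss} correspond to $\xi=4.7\,\mu{\rm m}$,
$g\bar n/\hbar=73\,{\rm s}^{-1}$ and $\epsilon=1/1100$. As the rate increases
from $0.004$ to $0.02\,{\rm ms}^{-1}$, Eq.~(\ref{law}) gives wavelengths from
$38$ to $25\,\mu{\rm m}$ and delays from $150$ to $70\,{\rm ms}$. These figures
are only indicative, because $L\approx6$ and the parameters lie outside the
proved range. Also, $\delta_*$ is near one, so those ramps are not slow.

The radii in Ref.~\cite{Moss} were measured at the end of the ramp and include
mergers. Their fitted exponents describe a later stage than Eq.~(\ref{law}), and
they are not derived here. A direct test would image the density at onset. The
delay is the most sensitive quantity, since it scales as $v^{-1/2}$ in place of
$v^{-1/3}$.

\noindent{\it Conclusions}: At weak noise, the freeze-out length in droplet
formation is universal and proportional to $(vL)^{-1/4}$. A slowly ramped fluid
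fails first at a rare trough, at a time set by the constant $z_D$. In two
dimensions the collapse then spreads over many wavelengths.

The distance between independent cavities remains open. If the disturbance from
a cavity travels at a speed independent of $v$, it covers a distance of order
$1/\delta_*$ per e-fold. Mott's picture of fragmentation \cite{Mott} then
suggests a spacing $v^{-1/2}$, up to logarithms. This last exponent is a
conjecture.

\section*{Supplementary Material}

Below, $c$ and $C$ are positive constants independent of $v$ and $\epsilon$.
Exponents in factors $v^{-C}$ do not depend on $\beta$. Since
$L\ge(\beta-1)\ln(1/v)$, we can choose $\beta$ so that each of the finitely many
products $v^{-C}e^{-cL}$ that occur tends to zero. Bounds on random fields hold
with probability tending to one. When taking limits, we pass to subsequences on
which they eventually hold almost surely, which suffices for convergence in
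probability. The time $s$ is always bounded above, and $\Phi=0$ for $t<0$.

\noindent{\em Linear fluctuations} With $\psi=1+w$ and $w=a+ib$, the GPE reads
\begin{align}
i\dot w&=-\tfrac12\nabla^2w-\delta\,(w+\bar w)+{\cal N},\label{weq}\\
{\cal N}&=f(n)(1+w)-\delta\,[\,|w|^2+(n-1)w\,].\nonumber
\end{align}
Let $w_{\rm lin}$ be the solution with ${\cal N}$ omitted. Its modes obey
$\dot a_k=Kb_k$ and $\dot b_k=(2\delta-K)a_k$. Hence $a_k$ satisfies Airy's
equation in $\zeta=(2Kv)^{1/3}(t-K/2v)$. Define
\begin{equation}
S=\tfrac23\zeta^{3/2}=\frac{K^{1/2}(2\delta-K)^{3/2}}{3v}
\end{equation}
for $\zeta>0$, and $S=0$ otherwise. Its unique maximum is at $K=\delta/2$, and
nearby
\begin{equation}
S=\Phi\left[1-\tfrac43(k/\sqrt\delta-1)^2+\dots\right].\label{peak}
\end{equation}
The Airy functions and their first derivatives are bounded by
$C(1+|\zeta|)e^S$, and their Wronskian is constant. For the populated modes,
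$K$, $1/K$ and $|\zeta|$ are at most $v^{-C}$. Therefore
\begin{equation}
|a_k|+|b_k|\le v^{-C}\epsilon^{1/2}e^{S}\label{crude}
\end{equation}
for all modes and times.

Now take $t\ge t_*/2$. Modes outside $1/2\le k/\sqrt\delta\le3/2$ have
$S\le(1-c)\Phi$, and are negligible by Eq.~(\ref{crude}). For the others,
consider the ensemble in which ${\rm Ai}$ and ${\rm Bi}$ have independent
Gaussian coefficients, with
\begin{equation}
\langle|a_k|^2\rangle=\frac{\pi\epsilon K}{4\Lambda^D(2Kv)^{1/3}}
\left[{\rm Ai}^2(\zeta)+{\rm Bi}^2(\zeta)\right].
\end{equation}
Initially $|\zeta|^{3/2}\ge ck/v\to\infty$. The covariance matrix of
$(a_k,b_k)$ therefore agrees with Eq.~(\ref{vac}) to within a factor $1+o(1)$,
and linear evolution preserves this comparison. The large $\zeta$ form of
${\rm Bi}$ gives
\begin{equation}
\langle|a_k|^2\rangle=[1+o(1)]\,\frac{\epsilon}{4\Lambda^D}
\left(\frac{K}{2\delta-K}\right)^{1/2}e^{2S}.
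\end{equation}
By Eq.~(\ref{peak}), this is an isotropic shell of relative width $L^{-1/2}$.
The number of lattice spacings across it is of order
$\Lambda k_*/\sqrt L\ge cv^{1/2-\alpha}$, which diverges. Mode sums can thus be
replaced by integrals, and Laplace's method gives Eq.~(\ref{sigma}) for the
variance of $2a_{\rm lin}$.

Each $y$ derivative of $w_{\rm lin}$ of fixed order has standard deviation at
most $C\sigma(t)$. Apply the Gaussian tail bound on a space-time grid of
$v^{-C}$ points, and use Eq.~(\ref{crude}) between the points. Since $H^2$ is
proportional to $\ln(1/v)$, this gives
\begin{equation}
\max_y|\partial_y^jw_{\rm lin}|\le CH\sigma(t)\le C\delta_*e^{\Phi-\Phi_*}.
\label{sup}
\end{equation}
No single mode carries more than a fraction $v^c$ of the variance. Gaussian
concentration on the same time grid then shows that spatial rms values, for the
whole field or its part outside the shell, lie within $o(\sigma)$ of their
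ensemble values.

Let $h(y)=-2a_{\rm lin}(t_*)/H\sigma_*$. On the shell, $b_k\simeq\sqrt3a_k$ and
both grow as $e^s$. The tail bound applied to the remainder gives, at fixed $s$
and uniformly in $y$,
\begin{equation}
\frac{w_{\rm lin}}{\delta_*}=-\frac{1+i\sqrt3}{4\lambda}\,e^sh+o(1).
\label{linlim}
\end{equation}

\noindent{\em Extreme fluctuations} Consider a finite real combination
$X(y)=\sum_ic_ih(y+y_i)$, and suppose that
$\varphi_X=\sum_ic_ie^{-i\omega\cdot y_i}$ is non-zero. The field $HX$ is
stationary and Gaussian, with variance tending to $\|\varphi_X\|^2$. The box has
volume ${\cal V}=(\Lambda k_*)^D$ in the $y$ coordinates.

Each mode carries a fraction at most $C\sqrt L/{\cal V}$ of the variance. By
Parseval's identity, the correlation coefficient $\rho$ of $X$ satisfies
$\int\rho^2dy\le C\sqrt L$. The set where $|\rho|>\eta$ therefore has volume at
most $C\sqrt L/\eta^2$. Choosing points one at a time, we find
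$N\ge c\eta^2{\cal V}/\sqrt L$ points with pairwise correlations at most $\eta$.
Slepian's inequality \cite{Slepian} says that their maximum is stochastically at
least that of variables with the same variance and all correlations equal to
$\eta$. Hence
\begin{equation}
\max_yX\ge[1-o(1)]\,\|\varphi_X\|\frac{\sqrt{2(1-\eta)\ln N}}{H}.
\label{lower}
\end{equation}
Since $N\ge v^{-c}$, we have $\max h\ge c$ throughout the weak noise limit.

For a slow ramp, both $N$ and ${\cal V}$ are $M^{1+o(1)}$. The tail bound on a
grid of spacing $\eta$, together with Eq.~(\ref{sup}), gives
$\max X\le\|\varphi_X\|+C\eta+o(1)$. Letting $\eta\to0$,
\begin{equation}
\max_yX\to\|\varphi_X\|.\label{max}
\end{equation}
We use this for a countable dense family of combinations, as in Strassen's law
\cite{Strassen}. Any local limit $h_\infty$ of translates of $h$ obeys
$\sum_ic_ih_\infty(y_i)\le\|\varphi_X\|$. By the Riesz representation theorem,
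it has the form $u_1$ in Eq.~(\ref{series}) with $\|\varphi\|\le1$. For
translates centred at the maximum of $X$, equality in the Cauchy-Schwarz
inequality forces $\varphi=\varphi_X/\|\varphi_X\|$. The $\varphi_X$ are dense,
so every $\varphi$ of unit norm arises from some sequence of translates.

\noindent{\em Proof of Theorem 1} The method is the instability bootstrap of Guo
and Strauss \cite{GS}, carried out in two stages.

For $t\le t_*/2$, use the algebra norm $|w|=\sum_k(1+k)^{r+1}|w_k|$ with
$r=D+3$. While $t<0$, the quantity $(K+2|\delta|)|a_k|^2+K|b_k|^2$ decreases
under the linear flow. The mode $k=0$ grows by at most $C/v$. For $t>0$, the
growth rate of any mode is at most $\delta\le2\dot\Phi$. The linear propagator
from $t'$ to $t$ is thus bounded by $v^{-C}e^{2\Phi(t)-2\Phi(t')}$. Since
$|{\cal N}|\le C|w|^2$ for small $w$, Duhamel's formula and Eq.~(\ref{crude})
give
\begin{equation}
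|w-w_{\rm lin}|\le v^{-C}\epsilon e^{2\Phi}.\label{early}
\end{equation}
The bootstrap closes because $\epsilon e^{2\Phi_*}\le v^{-C}$ and
$\Phi\le\Phi_*/4$, so that $v^{-C}\epsilon^{1/2}e^\Phi\to0$. In particular,
$t_f>t_*/2$.

For later times we need a norm that does not grow with the box. Let
\begin{equation}
\|w\|_r=\sup_{y,q}(1+|q|)^r\left|\int w(y')e^{-|y-y'|^2/2-iq\cdot y'}dy'\right|.
\end{equation}
This is a modulation space norm, with the following standard properties (see
Refs.~\cite{BO,CHKP}). For $r'=r$ or $r+1$,
\begin{gather}
c\|w\|_{C^2}\le\|w\|_{r'}\le C\|w\|_{C^{r'}},\nonumber\\
\|w_1w_2\|_{r'}\le C(\|w_1\|_{r'}\|w_2\|_r+\|w_1\|_r\|w_2\|_{r'}),
\label{tame}\\
\|e^{i\tau\nabla_y^2/2}w\|_{r'}\le C(1+|\tau|)^C\|w\|_{r'}.\nonumber
\end{gather}
The norm $\sup_\tau e^{-|\tau|/10}\|e^{i\tau\nabla_y^2/2}w\|_{r'}$ is therefore
equivalent to $\|w\|_{r'}$. In this norm, free evolution grows at a rate at most
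$\delta_*/10$, and complex conjugation is an isometry. The term $\delta\,w$ in
Eq.~(\ref{weq}) only rotates the phase, and $\delta\,\bar w$ adds at most
$\delta$ to the rate. The linear propagator is thus bounded by
\begin{equation}
C\exp\int_{t'}^t(\delta+\delta_*/10)\,dt.\label{prop}
\end{equation}

Set $E=\exp[\frac34(\Phi-\Phi_*)]$. For $t\ge t_*/2$,
\begin{equation}
\frac{d\ln E^2}{dt}=\frac{3\sqrt3}{4}\delta\ge
\delta+\frac{\delta_*}{10}+\frac{\delta_*}{25}.
\end{equation}
By Eq.~(\ref{sup}), $\|w_{\rm lin}\|_{r+1}\le C\delta_*E$. As long as $w$ obeys
twice this bound, its source has norm at most $C\delta_*^2E^2$, and the Duhamel
integral is at most $C\delta_*E^2$. The error (\ref{early}) at $t_*/2$ is at
most $v^{-C}e^{-3\Phi_*/2}$, which is negligible beside
$\sigma_*E^2=\sigma_*e^{-9\Phi_*/8}$. The bootstrap closes while $E$ is below a
small constant, and gives
\begin{equation}
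\|w-w_{\rm lin}\|_{r+1}\le C\delta_*E^2.\label{late}
\end{equation}
The bound (\ref{prop}) also holds for rms values, and
${\cal N}_{\rm rms}\le C\max|w|\,w_{\rm rms}$. Repeating the argument,
\begin{equation}
(w-w_{\rm lin})_{\rm rms}\le C\sigma_*E^2.\label{rms}
\end{equation}

For bounded $s$, $\Phi-\Phi_*=s+o(1)$. The bound $\max|n-1|\le C\delta_*E$ shows
that $s(t_f)$ is bounded below. Equations (\ref{linlim}), (\ref{lower}) and
(\ref{late}) give $\max|n-1|\ge\delta_*(ce^s-Ce^{3s/2})$, so
$e^{s(t_f)}\le C\theta$. By Eq.~(\ref{rms}), $n-1$ then differs from
$2a_{\rm lin}$ by a relative rms error $O(\theta^{1/2})$. The linear field has
a fraction $o(1)$ of its power outside the stated shell. This proves Theorem 1.

\noindent{\em The collapsing solution} Positivity of the Fourier transform was
used by Montgomery-Smith \cite{MS} to prove blow-up in a model of the
Navier-Stokes equation, and the doubling argument below follows his idea.

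From Eq.~(\ref{rec}), for $m\ge2$,
\begin{equation}
0\le G_m\le\frac1{2\sqrt3\,m-4}\le\frac1{\kappa(m-1)}.
\end{equation}
By induction, $\hat u_m$ is supported in $|q|\le m$, and
$|\hat u_m[\varphi]|\le\hat u_m[|\varphi|]$. Let ${\cal B}$ be the weakly
compact set of even $\varphi\ge0$ with $\|\varphi\|\le1$. On this set,
$A_m=u_m(0)$ is the total mass of $\hat u_m$, with $A_1\le1$ and
\begin{equation}
\kappa(m-1)A_m\le\sum_{j=1}^{m-1}A_jA_{m-j}.\label{Am}
\end{equation}
It follows that $A_m\le\kappa^{1-m}$, so $z_D\ge\kappa$.

For the upper bound take $\varphi=1$, and let $\mu_m$ be the mass of $\hat u_m$
in the half space $q_1\ge m/2$. Then $\mu_1\ge1/4$. On this part of the support,
$G_m\ge1/(12+m^2)\ge1/4m^2$, and so $\mu_m\ge\mu_{m/2}^2/4m^2$. Iterating over
$m=2^j$, and using $\sum_{j\ge1}(j+1)2^{-j}=3$, gives
$\mu_m^{1/m}\ge\mu_1/64$. Hence $z_D\le256$.

Write $A(z)=\sum A_mz^m$. Each $A_m$ is the integral of a continuous kernel
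against $\varphi(\omega_1)\cdots\varphi(\omega_m)$, so it is weakly continuous
on ${\cal B}$. Suppose that $A(z)=A^0<\infty$ for some $\varphi$, and choose
$N\ge(A^0+2)^2/\kappa$. Throughout a weak neighbourhood of $\varphi$, the first
$N$ terms sum to at most $A^0+1$. The partial sums $\Sigma_m$ of the remaining
terms obey
\begin{equation}
\Sigma_m\le(A^0+1+\Sigma_{m-1})^2/\kappa N,
\end{equation}
so $\Sigma_m\le1$ by induction. Convergence at $z$ is therefore an open
condition on $\varphi$, with a locally uniform bound.

Compactness now gives $U(z)<\infty$ for $z<z_D$. For $z>z_D$, the subsets of
${\cal B}$ on which $A(z)=\infty$ are non-empty, compact and nested. They have a
common point $\varphi_c$, whose radius of convergence is exactly $z_D$. Its norm
is one, since otherwise rescaling it would reduce the radius.

By Eq.~(\ref{Am}), every partial sum of $A$ satisfies $zA'-A\le A^2/\kappa$, or
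$(z/A)'\ge-1/\kappa$. Integrate this for $\varphi_c$ from $z<z_D$ to $z'>z_D$,
let the number of terms tend to infinity, and then let $z'\to z_D$. The result
is
\begin{equation}
A[\varphi_c](z)\ge\frac{\kappa z}{z_D-z},\label{ratec}
\end{equation}
which proves Eq.~(\ref{rate}).

\noindent{\em Proof of Theorem 2} It remains to connect the series with the GPE.
Let $W=w/\delta_*$ and $\tau=2s/\sqrt3$. Since $\delta_*\to0$, bounded limits of
solutions of Eq.~(\ref{weq}) satisfy
\begin{equation}
iW_\tau=-\tfrac12\nabla_y^2W-2\,{\rm Re}\,W+2\lambda({\rm Re}\,W)^2.
\label{limit}
\end{equation}
Eliminating ${\rm Im}\,W$ gives Eq.~(\ref{bous}) for $u=-4\lambda\,{\rm Re}\,W$.
Conversely, each series (\ref{series}) defines a solution $W[\varphi]$, whose
imaginary part is found by integrating the real part of Eq.~(\ref{limit}) term
by term. Fix $s_1<\ln z_D$. Since $|q|\le m$ in the $m$th term, and $U$ is
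finite beyond $e^{s_1}$, there is a constant $C_0$ such that
$\|W[\varphi]\|_r\le C_0$ for all $\|\varphi\|\le1$ and $s\le s_1$.

Stop the solution of the GPE when $\|W\|_r$ first reaches $C_0+1$, or at $s_1$
if that is earlier. The stopping time is bounded below by Eq.~(\ref{late}). Up
to that time, Eq.~(\ref{tame}) and Gronwall's inequality bound $\|W\|_{r+1}$,
and the equation bounds $W_\tau$. Any sequence of translates of $W$ therefore
has a subsequence which converges locally uniformly, together with its gradient,
to a solution of Eq.~(\ref{limit}).

By Eqs.~(\ref{linlim}), (\ref{max}) and (\ref{late}), this limit differs from
some $W[\varphi]$ by $O(e^{3s/2})$ as $s\to-\infty$. Both solutions decay
exponentially in that direction. Equation (\ref{prop}) and Gronwall's inequality
then show that their difference grows between $s'$ and $s$ by at most
$Ce^{\gamma(s-s')}$, where $\gamma=11/(5\sqrt3)<3/2$. Sending $s'\to-\infty$
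shows that the limit equals $W[\varphi]$.

Suppose that $\|W\|_r$ does reach $C_0+1$. Because $\|W\|_{r+1}$ is bounded, the
supremum defining $\|W\|_r$ is attained at bounded $q$. Centring the translates
at the corresponding $y$ gives $\|W[\varphi]\|_r\ge C_0+1$, which is a
contradiction. The convergence therefore holds up to $s_1$.

Centring at the maximum of $|u|$ gives $\limsup\max|u|\le U(e^s)$. Every unit
$\varphi\in{\cal B}$ is realised by some translates, so
$\liminf\max u\ge U(e^s)$. Finally, $\max|w|\le C\delta_*$, so Gronwall's
inequality extends $w_{\rm rms}\le C\sigma_*$ up to $s_1$. Thus
$u_{\rm rms}=O(1/H)$, and Theorem 2 is proved.

\noindent{\em Proof of Theorem 3} Let $D=2$, and let $u_c$ be the series
solution for $\varphi_c$. We first show that
\begin{equation}
\int_0^{s_c}ds\int_{|y|<1}u_c^2\,d^2y=\infty.\label{diverge}
\end{equation}
Absorb $z_2^m$ into $u_m$, so that the radius of convergence is one. Choose
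$\chi_0\ge0$, supported in the unit disc, with $\hat\chi_0\ge0$ and
$\hat\chi_0(0)>0$. Tile the $q$ plane with small squares $Q$, and write
$[\nu]^2=\sum_Q\nu(Q)^2$ for a positive measure $\nu$. Positivity gives
\begin{equation}
\int\chi_0u_c^2\,d^2y=\iint\hat\chi_0(q-q')\,\hat u_c(dq)\hat u_c(dq')
\ge c\,[\hat u_c]^2.
\end{equation}
The right side increases with $s$. If Eq.~(\ref{diverge}) were false, it would
therefore be $o(1/(s_c-s))$. Let $\nu_m=\sum_{j\le m}\hat u_j$, and let $B_m$ be
its mass. Since $\nu_{2m}\le e^2\hat u_c(s_c-1/m)$, we would have
$[\nu_{2m}]=o(m^{1/2})$.

For $j>m$ we have $G_j\le C/(m+q^2)$, and in two dimensions this bound has $L^2$
norm $Cm^{-1/2}$. Sum Eq.~(\ref{rec}) over $m<j\le2m$. The Cauchy-Schwarz and
Young inequalities give
\begin{align}
B_{2m}-B_m&\le Cm^{-1/2}[\nu_{2m}*\nu_{2m}]\nonumber\\
&\le Cm^{-1/2}[\nu_{2m}]B_{2m}=o(B_{2m}).
\end{align}
Hence $B_{2m}/B_m\to1$, and in particular $B_m=O(m^{1/2})$. Then
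$A(z)=(1-z)\sum B_mz^m$ is $O((1-z)^{-1/2})$. This contradicts
Eq.~(\ref{ratec}), and proves Eq.~(\ref{diverge}).

Now choose $x_c$ so that the translates centred there realise $\varphi_c$, and
take it as the origin. The rest of the proof is a virial argument of the kind
introduced by Sideris \cite{Sideris}. It uses the exact GPE, whose solution is
global because the nonlinearity is energy subcritical and $V$ is bounded below.
Conservation of mass and momentum gives
\begin{equation}
\ddot n=\partial_i\partial_j{\rm Re}(\partial_i\bar\psi\,\partial_j\psi)
+\nabla^2P-\tfrac14\nabla^4n,\label{virial}
\end{equation}
where $P=p(n)-\delta\,(n^2-1)/2$. For small $\delta$, Eq.~(\ref{p}) implies
$|P-p|\le p/2+C\delta^2$ at every density.

Let $\chi(y)$ be smooth, equal to $|y|^2/2$ for $|y|\le R$ and zero for
$|y|\ge2R$. Define
\begin{gather}
Y=-\int\chi u\,d^2y,\qquad I=\int_{|y|<R}u^2d^2y,\nonumber\\
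J=\delta_*^{-2}\int_{R<|y|<2R}\Pi\,d^2y.
\end{gather}
The integral in Eq.~(\ref{impulse}) is a constant multiple of $\int J\,ds$.
Integrate Eq.~(\ref{virial}) against $\chi$. Inside the disc, the gradient term
is non-negative, the pressure term is at least $cI-C$, and $\nabla^4\chi=0$. In
the annulus, every term is bounded by $C(1+J)$. Since also $Y^2\le C(I+J)$,
\begin{equation}
Y_{ss}\ge c\,(I+Y^2)-C(1+J).
\end{equation}

Suppose that $\int_0^{s_c+\eta}J\,ds$ stays bounded along a subsequence, for
some $\eta>0$. At $s=0$, both $Y$ and $Y_s$ are bounded, because $W$ and its
gradient are. Hence
\begin{equation}
Y_s\ge-C+c\int_0^s(I+Y^2)\,ds'.
\end{equation}
In particular, $Y$ is bounded below. By Eq.~(\ref{diverge}) and Fatou's lemma,
$\int_0^{s_c}I\,ds\to\infty$. Setting $s_2=s_c+\eta/2$, it follows that
$Y(s_2)\to\infty$, and that $Y_s\ge c\int_{s_2}^sY^2ds'$ for
$s_2\le s\le s_c+\eta$.

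Thus $Y$ is at least as large as the solution of $Z_{ss}=cZ^2$ that starts from
rest at the value $Y(s_2)$. This solution diverges within a time
$CY(s_2)^{-1/2}$, which is eventually less than $\eta/2$. But for each $v$,
conservation of atom number keeps $Y$ finite. The contradiction proves
Theorem 3.

\end{document}
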